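\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\half}{\tfrac12}

\title{The SMEFT Likelihood with certified theory uncertainties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I derive explicit error bounds for a nuisance-free likelihood in the Standard Model
Effective Field Theory (SMEFT) that goes beyond the Gaussian theory covariance of
\texttt{smelli} and \texttt{jelli}.
For observables quadratic in Gaussian hadronic parameters, the exactly marginalized
log-likelihood is enclosed between two closed-form expressions, for any number of
observables and parameters.
Their distance is of second order in the relative hadronic uncertainty, also at large
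pulls, whereas every Gaussian treatment has a first-order error that grows with the cube
of the pull.
The bounds extend to ratios with measured denominators.
\end{abstract}

\tableofcontents

\section{Introduction}

Precision measurements test the Standard Model (SM) at scales far above the reach of
direct searches.
The preference of the data for a new physics (NP) scenario with Wilson coefficients
$\vec C$ is expressed by
\begin{equation}
 \Delta\log L=\log L(\vec C)-\log L(\vec 0)\,.
\end{equation}
The package \texttt{smelli}~\cite{smelli,Aebischer} provides this quantity for hundreds
of observables, and \texttt{jelli}~\cite{jelli} has made such likelihoods differentiable
and usable with hundreds of coefficients.

Many of the relevant predictions, e.g.\ those entering the $B$ anomalies, also depend on
hadronic parameters, which have to be eliminated. They appear in
\begin{enumerate}[{\em (i)}]
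 \item meson mixing amplitudes and electric dipole moments, which are linear in hadronic
 matrix elements,
 \item branching ratios and unnormalized angular coefficients, which are quadratic in
 form factors, decay constants, and non-local matrix elements,
 \item normalized angular observables and tests of lepton flavor universality, which are
 ratios of quantities of type \emph{(ii)}.
\end{enumerate}
Fast global likelihoods account for these parameters by adding a theory covariance to the
experimental one. With Gaussian inputs this can be exact for \emph{(i)}, but not for
\emph{(ii)} and \emph{(iii)}. Two effects are at stake:
\begin{itemize}
 \item The theory covariance depends on $\vec C$. This is neglected
 in~\cite{smelli,Aebischer} and included in~\cite{AS21,jelli}.
 \item The distribution of the predictions is skewed. This is neglected in all of them.
 It matters most when a prediction is far from the data, which is when $\Delta\log L$ is
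 of greatest interest.
\end{itemize}
In the example of section~\ref{sec:table}, the two effects are of similar size and
opposite sign, so that including only the first makes the result worse.
For a reliable $\Delta\log L$, one therefore has to
\begin{itemize}
 \item keep the non-linear dependence on the hadronic parameters at every $\vec C$,
 \item eliminate these parameters without sampling them,
 \item bound the error that remains.
\end{itemize}
This article does so for \emph{(i)} and \emph{(ii)}, and for \emph{(iii)} when the
denominators are measured. All results are analytic. I have not implemented them in a
global fit.

\section{The marginalized SMEFT Likelihood}

Assume that the amplitudes are linear in $p$ hadronic parameters $\theta$, as in series
expansions of form factors (cf.~\cite{BSZ}), and that the constraints on $\theta$ and the
$n$ measurements $y$ are Gaussian. Linear transformations turn both covariance matrices
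into unit matrices. Predictions of types \emph{(i)} and \emph{(ii)} then read
\begin{equation}
 X(\theta)=X(0)+B\theta+\half Q[\theta]\,,
\end{equation}
with an $n\times p$ matrix $B$ and symmetric $p\times p$ matrices $Q_1,\dots,Q_n$.
For any such family of matrices, I write $Q[\theta]_i=\theta^TQ_i\theta$ and
$Q(\lambda)=\sum_i\lambda_iQ_i$. The Euclidean norm is $|\cdot|$, the operator norm is
$\|\cdot\|$, and $A\succ0$ means that $A$ is positive definite.
The exact likelihood is
\begin{equation}\label{eq:L}
 L(\vec C)=\int\frac{d^p\theta}{(2\pi)^{p/2}}\;e^{-U(\theta)}\,,\qquad
 U(\theta)=\half|\theta|^2+\half|y-X(\theta)|^2\,.
\end{equation}
Its evaluation splits into
\begin{itemize}
 \item running, matching, and computing $X(0)$, $B$, and $Q_i$, whose dependence on
 $\vec C$ can be arbitrary in what follows,
 \item the integral over $\theta$ at fixed $\vec C$, which is the subject of this article.
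\end{itemize}
Parameters shared between sectors are allowed. Observables without theory uncertainty
contribute a separate factor, which need not be Gaussian.

For $Q=0$, the integral gives the familiar expression
\begin{equation}\label{eq:gauss}
 \log L=-\half\chi^2-\half\log\det\Sigma\,,\qquad
 \chi^2=d^T\Sigma^{-1}d\,,\quad d=y-X(0)\,,\quad\Sigma=1+BB^T .
\end{equation}
For a single rate $X=a(1+\epsilon\theta)^2$ with relative amplitude uncertainty
$\epsilon$, the ratio of theory to experimental uncertainty is $B=2\epsilon a$, and
$Q=\epsilon B$. Accordingly, orders in $\epsilon$ are counted by taking
$Q\propto\epsilon$ at fixed $B$.

Likelihoods of the form~\eqref{eq:gauss} are widely used in flavor physics (see
e.g.~\cite{AS14,Aebischer,AS21,jelli,HyperIso}). The alternative is to sample the
nuisance parameters~\cite{HEPfit,EOS}, which is much more expensive. Skewness has been
included in simplified collider likelihoods~\cite{Fichet,Buckley}, and Laplace's
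method~\cite{TK} is used to remove nuisance parameters in cosmology~\cite{Taylor,Hadz}.
Its error has been bounded for general posteriors (see
e.g.~\cite{BP,HK,Spokoiny,KGB,KS}). However, such bounds typically require smallness
conditions involving the (effective) dimension, together with assumptions on the tails.
The expansion of the logarithm of the integral in~\cite{KK} reaches very high dimensions,
but does not track the constants in its remainder.
I am not aware of a closed-form enclosure of~\eqref{eq:L}, whose integrand is in general
not log-concave.

\section{The certified likelihood}

The central value $\hat L$ used below is the Laplace approximation. What is new are the
bounds on $\log L-\log\hat L$. They are built from three known tools,
\begin{itemize}
 \item Lagrange duality for quadratic problems~\cite{Shor}, which is known to be exact
 for small residuals~\cite{Polyak,Cifuentes},
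 \item Jensen's inequality, which gives the usual variational lower bound,
 \item Talagrand's transport inequality~\cite{Talagrand} in its dual form~\cite{BG},
 which bounds an integral by an average of randomly perturbed maxima (cf.~\cite{HJ} for
 discrete models).
\end{itemize}
The key step is to bound each of these maxima with a Lagrange multiplier that depends on
the perturbation. The multiplier is chosen such that the bound is always finite and its
first-order term averages to zero.

\subsection{The expansion point}

Let $\hat\theta$ be a stationary point of $U$, let $\hat B=\partial X/\partial\theta$ at
$\hat\theta$, and let $\hat\lambda=y-X(\hat\theta)$, such that
$\hat\theta=\hat B^T\hat\lambda$. I call $\hat\theta$ \emph{admissible} if
\begin{equation}\label{eq:A}
 A=1-Q(\hat\lambda)\succ0\,.
\end{equation}
This is the only requirement for the bounds. Inserting
$y-X=\hat\lambda-(X-X(\hat\theta))$ into $U$ gives the exact identity
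\begin{equation}\label{eq:identity}
 U(\theta)=U(\hat\theta)+\half(\theta-\hat\theta)^TA\,(\theta-\hat\theta)
 +\half|X(\theta)-X(\hat\theta)|^2\,.
\end{equation}
An admissible point is thus the unique global minimum of $U$. It can be found by convex
optimization.

\begin{proposition}\label{prop:point}
The function
\begin{equation}
 D(\lambda)=\lambda\cdot d-\half|\lambda|^2
 -\half\lambda^TB\,\big(1-Q(\lambda)\big)^{-1}B^T\lambda
\end{equation}
is strictly concave on the convex set $1-Q(\lambda)\succ0$. An admissible point exists if
and only if $D$ attains its maximum in this set. The maximizer is then $\hat\lambda$,
with $\hat\theta=A^{-1}B^T\hat\lambda$ and $U(\hat\theta)=D(\hat\lambda)$.

Let $Q\neq0$ and $\kappa=\max\{\|Q(\lambda)\|:\lambda^T\Sigma\lambda\le1\}$. If
$\kappa\chi<3/8$, an admissible point exists, and with $b=(1-2\kappa\chi)^{-1/2}-1<1$,
\begin{equation}\label{eq:apriori}
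 \hat\lambda^T\Sigma\hat\lambda\le\frac{b^2}{\kappa^2}\,,\qquad
 \|Q(\hat\lambda)\|\le b\,,\qquad|\hat\theta|\le\frac{b}{\kappa(1-b)}\,.
\end{equation}
\end{proposition}

\begin{proof}
One has
$D(\lambda)=\min_\theta\big[\half|\theta|^2+\lambda\cdot(y-X(\theta))\big]-\half|\lambda|^2$,
with minimizer $\theta(\lambda)=(1-Q(\lambda))^{-1}B^T\lambda$.
A minimum of affine functions is concave, and $\nabla D=y-X(\theta(\lambda))-\lambda$.
This proves the first part.

On the ellipsoid $\lambda^T\Sigma\lambda=r^2/\kappa^2$ with $b<r<1$, the eigenvalues of
$Q(\lambda)$ lie in $[-r,r]$. The function $(1-m/2)/(1-m)^2$ increases on $(-1,1)$, and
its value at $m=-r$ is below one. Therefore
\begin{align}
 \lambda\cdot\nabla D&=\lambda\cdot d-|\lambda|^2
 -\lambda^TB\big(1-\half Q(\lambda)\big)\big(1-Q(\lambda)\big)^{-2}B^T\lambda\nonumber\\
 &\le\frac{\chi r}{\kappa}-\frac{1+r/2}{(1+r)^2}\,\frac{r^2}{\kappa^2}
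 =\frac{r}{\kappa^2}\Big[\kappa\chi-\frac12+\frac1{2(1+r)^2}\Big]<0\,.
\end{align}
The maximum of $D$ over the solid ellipsoid is hence attained in its interior.
Letting $r\to b$ gives~\eqref{eq:apriori}.
\end{proof}

For a single rate $\kappa\le\epsilon$, so $\epsilon=6\%$ guarantees an admissible point
for all pulls up to $6\sigma$. The condition on $\kappa\chi$ is only sufficient, and in a
fit one checks~\eqref{eq:A} directly.

\subsection{Using the expansion point}

\subsubsection{Computing the likelihood}

Given an admissible point, define
\begin{equation}\label{eq:Lhat}
 \log\hat L=-U(\hat\theta)-\half\log\det\big(A+\hat B^T\hat B\big)\,.
\end{equation}
By the implicit function theorem, $\hat L$ is smooth in $\vec C$ wherever the predictions
are smooth and~\eqref{eq:A} holds. It can thus be used with gradient-based methods.
The error bounds involve
\begin{gather}
 J=\hat BA^{-1/2}\,,\qquad M_i=A^{-1/2}Q_iA^{-1/2}\,,\nonumber\\
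 N=J^TJ\,,\qquad K=1+N\,,\qquad\Gamma=JK^{-1}J^T,\label{eq:defs}\\
 S=\sum_{i,j}\Gamma_{ij}M_iM_j\,,\qquad\nu=\sum_iM_iK^{-1}J_i\,,\nonumber
\end{gather}
where $J_i$ is the $i$-th row of $J$, written as a column vector.

\begin{theorem}\label{thm:main}
For all $n$ and $p$, and whenever an admissible point exists,
\begin{equation}\label{eq:main}
 -\delta_-\le\log L-\log\hat L\le\delta_+\,,
\end{equation}
where
\begin{align}
 \delta_-&=\tfrac18\sum_i\Big[\big(\tr M_iK^{-1}\big)^2
 +2\tr\big(M_iK^{-1}M_iK^{-1}\big)\Big]\,,\\
 \delta_+&=\half|\nu|^2+\tr\big(SK^{-1}\big)+3\big(\tr N+4\|N\|\big)\tr S^2\,.
\end{align}
\end{theorem}

The proof is given in section~\ref{sec:proof}. The theorem has the following consequences.
\begin{itemize}
 \item Applied at the NP point and at the SM point, it encloses $\Delta\log L$,
 \begin{equation}\label{eq:enclosure}
  -\delta_-^{\rm NP}-\delta_+^{\rm SM}\le\Delta\log L-\Delta\log\hat L
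  \le\delta_+^{\rm NP}+\delta_-^{\rm SM}\,.
 \end{equation}
 \item The bounds vanish for $Q=0$ and contain only terms of second and fourth order in
 $M$. If $\kappa\chi$ stays below a constant smaller than $3/8$,
 eq.~\eqref{eq:apriori} shows that $A^{-1}$ and $\hat B$ stay bounded as
 $\epsilon\to0$. Hence $\delta_\pm=O(\epsilon^2)$ \emph{uniformly} in this range, which
 includes pulls of order $1/\epsilon$.
 \item For sectors with independent parameters and measurements, the theorem can be
 applied to each sector and the bounds added. The error then grows only linearly with the
 number of sectors.
 \item The order $\epsilon^2$ and the constant in $\delta_-$ are sharp. For $J=0$,
 expanding eq.~\eqref{eq:Z} below gives $\log L-\log\hat L=-\delta_-+O(\epsilon^4)$.
\end{itemize}

\subsubsection{Deriving the bounds}\label{sec:proof}

With $x=A^{1/2}(\theta-\hat\theta)$, the identity~\eqref{eq:identity} turns~\eqref{eq:L}
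into
\begin{equation}\label{eq:Z}
 L=\frac{e^{-U(\hat\theta)}}{\sqrt{\det A}}\,Z\,,\qquad
 Z=\int\frac{d^px}{(2\pi)^{p/2}}\,e^{-V(x)}\,,\qquad V=\half|x|^2+\half|F(x)|^2\,,
\end{equation}
where $F(x)=Jx+\half M[x]$. So $\log L-\log\hat L=\log Z+\half\log\det K$.
From here on, $\xi$ is a centered Gaussian vector with covariance $K^{-1}$, and $\E$
denotes the average over it.

\begin{lemma}\label{lem}
Let $V(x)\ge\half|x|^2$ be any measurable function with $Z>0$, and let
$V^*(z)=\sup_x[z\cdot x-V(x)]$. For any $K\succ0$,
\begin{equation}
 -\E\big[V(\xi)-\half\xi^TK\xi\big]\le\log Z+\half\log\det K
 \le\E\big[V^*(K\xi)-\half\xi^TK\xi\big]\,.
\end{equation}
\end{lemma}

\begin{proof}
After a linear change of variables, $K=1$. The lower bound is Jensen's inequality for
$Z=\E\,e^{|\xi|^2/2-V(\xi)}$.
Talagrand's inequality~\cite{Talagrand} states that a random vector $x$ can be coupled to
a standard normal $\xi$ such that $\half\E|x-\xi|^2$ is at most the relative entropy of
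the law of $x$ with respect to that of $\xi$.
If $x$ has a density proportional to $e^{-V}$, this entropy is finite and equals
$\E[\half|x|^2-V(x)]-\log Z$. Thus
\[
 \log Z\le\E\big[x\cdot\xi-V(x)-\half|\xi|^2\big]
 \le\E\big[V^*(\xi)-\half|\xi|^2\big]\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $\eta=J\xi$, $h=N\xi$, and $W=M(\eta)$. The covariance of $\eta$ is $\Gamma$, and one
has $\xi\cdot h=|\eta|^2$, $\E W^2=S$, and $\E[W\xi]=\nu$.

\emph{Lower bound.} In
$V(\xi)-\half\xi^TK\xi=\half\eta\cdot M[\xi]+\frac18|M[\xi]|^2$, the first term is odd in
$\xi$. By Wick's theorem, the average of the second is $\delta_-$.

\emph{Choice of the multiplier.} Every $\mu\in\mathbb R^n$ satisfies
\begin{equation}\label{eq:young}
 \half|F|^2\ge\mu\cdot F-\half|\mu|^2\,.
\end{equation}
If $1+M(\mu)\succ0$, inserting this into $V^*$ and maximizing over $x$ yields
\begin{equation}\label{eq:dual}
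 2V^*(z)\le|\mu|^2+(z-J^T\mu)^T\big(1+M(\mu)\big)^{-1}(z-J^T\mu)\,.
\end{equation}
At $z=K\xi=\xi+h$, choose
\begin{equation}\label{eq:mu}
 \mu=s\,\eta\,,\qquad s=\frac1{1+w^2}\,,\qquad w=\|W\|\,.
\end{equation}
Then $\|M(\mu)\|\le sw\le\half$ for \emph{every} $\xi$, so no region of $\xi$ has to be
treated separately. Moreover, $z-J^T\mu$ equals $v=\xi+(1-s)h$.

\emph{Symmetrization.} Under $\xi\to-\xi$, both $v$ and $W$ change sign and $s$ does not.
Inside the average, $(1+sW)^{-1}$ can therefore be replaced by
\begin{equation}
 (1-s^2W^2)^{-1}=1+s^2\,W(1-s^2W^2)^{-1}W\,.
\end{equation}
Using $|v|^2=|\xi|^2+2(1-s)|\eta|^2+(1-s)^2|h|^2$ and $\xi^TK\xi=|\xi|^2+|\eta|^2$, one
finds
\begin{equation}
 \E\big[2V^*(K\xi)-\xi^TK\xi\big]\le
 \E\Big[(1-s)^2\big(|\eta|^2+|h|^2\big)+\frac{s^2}{1-s^2w^2}\,|Wv|^2\Big]\,.
\end{equation}
Here $s^2/(1-s^2w^2)=1/(1+w^2+w^4)$, while the Cauchy--Schwarz inequality gives
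\begin{equation}
 |Wv|^2\le\big(|W\xi|+w(1-s)|h|\big)^2\le(1+w^2)\big(|W\xi|^2+(1-s)^2|h|^2\big)\,.
\end{equation}
Since $1-s\le w^2$, Lemma~\ref{lem} implies
\begin{equation}\label{eq:upper}
 \log L-\log\hat L\le\half\E|W\xi|^2+\half\E\big[w^4\big(|\eta|^2+2|h|^2\big)\big]\,.
\end{equation}

\emph{Gaussian moments.} Let $e_a$ be orthonormal eigenvectors of $N$ with eigenvalues
$n_a$. Write $\xi=\sum_ag_aK^{-1/2}e_a$ with independent standard normal $g_a$, and
$W=\sum_ag_aW_a$, such that $S=\sum_aW_a^2$.
With $T_{ab}=W_aK^{-1/2}e_b$, Wick's theorem gives
\begin{equation}\label{eq:wick}
 \E|W\xi|^2=\Big|\sum_aT_{aa}\Big|^2+\sum_{a,b}T_{ab}\cdot(T_{ab}+T_{ba})
 \le|\nu|^2+2\tr(SK^{-1})\,.
\end{equation}
For the second term in~\eqref{eq:upper}, note that
\begin{equation}
 |\eta|^2+2|h|^2=\sum_a\frac{n_a+2n_a^2}{1+n_a}\,g_a^2\le2\sum_an_ag_a^2\,,
\end{equation}
and consider $c_a=\E[w^4(g_a^2-1)]$. The function $w^4$ is convex in $g$. With the other
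components fixed, its even part in $g_a$ is therefore non-decreasing in $|g_a|$, so it is
non-negatively correlated with $g_a^2$ and $c_a\ge0$. It is also homogeneous of degree
four, so that $\E[w^4|g|^2]=(p+4)\,\E w^4$ and $\sum_ac_a=4\,\E w^4$. Consequently,
\begin{equation}\label{eq:fourth}
 \half\E\big[w^4\big(|\eta|^2+2|h|^2\big)\big]\le\sum_an_a\big(\E w^4+c_a\big)
 \le\big(\tr N+4\|N\|\big)\,\E w^4\,.
\end{equation}
Finally, $\tr(W_aW_bW_aW_b)\le\tr(W_a^2W_b^2)$ gives
\begin{equation}\label{eq:trace}
 \E w^4\le\E\tr W^4=2\tr S^2+\sum_{a,b}\tr(W_aW_bW_aW_b)\le3\tr S^2\,.
\end{equation}
Inserting eqs.~\eqref{eq:wick}, \eqref{eq:fourth}, and~\eqref{eq:trace}
into~\eqref{eq:upper} yields $\delta_+$.
\end{proof}

\subsubsection{Including ratios}

Suppose now that each measured observable is either a quadratic function, $O_i=X_i$, or a
ratio $O_i=X_i/X_{j(i)}$ whose denominator is one of the measured quadratic functions and
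does not vanish identically. An example is a set of angular observables measured together
with the branching ratio in the same bin.
With an invertible experimental covariance $RR^T$,
\begin{equation}
 U=\half|\theta|^2+\half|e|^2\,,\qquad e=R^{-1}\big(y-O(\theta)\big)\,.
\end{equation}
Although $U$ is no longer a polynomial, solving for $X$ gives
\begin{equation}
 X(\theta)=Y(e)\,,\qquad
 Y_i(e)=\begin{cases}(y-Re)_i&\text{if }O_i=X_i\,,\\
 (y-Re)_i\,(y-Re)_{j(i)}&\text{for a ratio}\,,\end{cases}
\end{equation}
and $Y$ is \emph{quadratic} in $e$. Theory and experiment can thus be treated alike.

Let $Q_i'$ be the Hessians of $Y_i$. At a stationary point $\hat\theta$ with non-zero
denominators, the Jacobian $\hat B'=\partial Y/\partial e$ is invertible. Define
$\hat\lambda$ by $\hat e=-\hat B'^T\hat\lambda$, such that again
$\hat\theta=\hat B^T\hat\lambda$. The point is called admissible if
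\begin{equation}
 A=1-Q(\hat\lambda)\succ0\qquad\text{and}\qquad A'=1+Q'(\hat\lambda)\succ0\,.
\end{equation}
The second condition is mild. For a bin whose rate $X_j$ is measured independently of the
ratios with uncertainty $\sigma$, it reads $\chi_r\,\sigma<X_j(\hat\theta)$, where
$\chi_r^2$ is the contribution of the ratios to $|\hat e|^2$.

With $x=A^{1/2}(\theta-\hat\theta)$, $u=A'^{1/2}(e-\hat e)$, and
$P=A'^{1/2}\hat B'^{-1}$, define $J$, $M$, and $M'$ by
\begin{equation}
 P\big(X-X(\hat\theta)\big)=Jx+\half M[x]\,,\qquad
 P\big(Y-Y(\hat e)\big)=u+\half M'[u]\,.
\end{equation}
From these, $N$, $K$, $\Gamma$, $S$, $\nu$, and $\delta_+$ are formed as before.
In addition, let $S'=\sum_{i,j}\Gamma_{ij}M_i'M_j'$ and $\nu'=\sum_iM_i'\Gamma_i$, with
$\Gamma_i$ the $i$-th column of $\Gamma$, and let $V(x)=U(\theta)-U(\hat\theta)$.

\begin{theorem}\label{thm:ratio}
At an admissible point, let $\log\hat L=-U(\hat\theta)-\half\log\det\nabla^2U(\hat\theta)$.
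For any ball $\Omega$ around the origin,
$-\delta_-'\le\log L-\log\hat L\le\delta_+'$ with
\begin{align}
 \delta_-'&=\E\big[V(\xi)-\half\xi^TK\xi\;\big|\;\xi\in\Omega\big]-\log\Pr(\xi\in\Omega)\,,\\
 \delta_+'&=\delta_++\half|\nu'|^2+\tr(S'\Gamma)+3\big(\tr N+4\|N\|\big)\tr S'^2\,.
\end{align}
If all theoretical and experimental uncertainties are scaled by $\epsilon$ at fixed
central values, both bounds are $O(\epsilon^2)$ for a suitable $\Omega$.
\end{theorem}

\begin{proof}
Since $X=Y$, one has
$U=[\half|\theta|^2-\hat\lambda\cdot X(\theta)]+[\half|e|^2+\hat\lambda\cdot Y(e)]$.
The brackets are quadratic functions, stationary at $\hat\theta$ and $\hat e$, with
Hessians $A$ and $A'$. Hence
\begin{equation}
 V=\half|x|^2+\half|u|^2\,,\qquad\text{where}\quad u+\half M'[u]=F(x)\,.
\end{equation}
This holds outside the null set on which a denominator vanishes, and there one can set
$V=\infty$. As $u=Jx+O(x^2)$, the Hessian of $V$ at zero is $K$, and
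$\log L-\log\hat L=\log Z+\half\log\det K$ as before.
Restricting $Z$ to $\Omega$ and applying Jensen's inequality gives the lower bound.

For the upper bound, completing the square in $u$ shows that~\eqref{eq:young} is replaced
by
\begin{equation}
 \half|u|^2\ge\mu\cdot F-\half\mu^T\big(1-M'(\mu)\big)^{-1}\mu\,,
 \qquad\text{if }1-M'(\mu)\succ0\,.
\end{equation}
Use~\eqref{eq:mu} with $w=\max(\|W\|,\|W'\|)$ and $W'=M'(\eta)$. This $w$ is still even,
convex, and homogeneous of degree one in $\xi$. After symmetrization, the term $|\mu|^2$
in~\eqref{eq:dual} is replaced by
\begin{equation}
 s^2\,\eta^T(1-s^2W'^2)^{-1}\eta\le s^2|\eta|^2+|W'\eta|^2\,.
\end{equation}
So~\eqref{eq:upper} holds with the additional term $\half\E|W'\eta|^2$.
The steps in~\eqref{eq:wick} and~\eqref{eq:trace} give
$\E|W'\eta|^2\le|\nu'|^2+2\tr(S'\Gamma)$ and $\E w^4\le3\tr S^2+3\tr S'^2$, which yields
$\delta_+'$.

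Under the rescaling, $V(x)=\epsilon^{-2}V_1(\epsilon x)$ with a fixed function $V_1$.
Then $J$ is fixed and $M,M'\propto\epsilon$, so $\delta_+'=O(\epsilon^2)$.
Let $V_1$ be smooth on the closed ball of radius $c$, and give $\Omega$ the radius
$c/\epsilon$. On $\Omega$, the function $V(\xi)-\half\xi^TK\xi$ is an odd cubic polynomial
plus $O(\epsilon^2|\xi|^4)$, and $\Pr(\xi\notin\Omega)$ is exponentially small.
Thus $\delta_-'=O(\epsilon^2)$.
\end{proof}

Unlike the other bounds, $\delta_-'$ is a Gaussian average that has to be evaluated
numerically.

\subsubsection{Increasing the precision}

If the enclosure is too wide for a given purpose, the same bounds control the cost of
computing $L$ itself. In the setting of Theorem~\ref{thm:main}, define
\begin{equation}
 V_c(x)=\max_{\|M(\mu)\|\le1/2}\big[\half|x|^2+\mu\cdot F(x)-\half|\mu|^2\big]\,.
\end{equation}
Evaluating $V_c$ amounts to projecting $F(x)$ onto a convex set.

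\begin{proposition}
A randomized algorithm computes $L$ to relative error $\tau$ with probability at least
$3/4$. The number of evaluations of $V_c$ is polynomial in $p$, $1/\tau$,
$e^{\delta_++\delta_-}$, and $\log(2+\|J\|+\sum_i\|M_i\|)$.
\end{proposition}

\begin{proof}
As a maximum of convex functions of $x$, $V_c$ is convex, and $\half|x|^2\le V_c\le V$.
The multiplier~\eqref{eq:mu} satisfies $\|M(\mu)\|\le\half$, so the proof of the upper
bound applies to $V_c$ as well. Its integral $Z_c$, defined as in~\eqref{eq:Z}, therefore
obeys
\begin{equation}
 e^{-\delta_+-\delta_-}\le Z/Z_c=\big\langle e^{V_c-V}\big\rangle_c\le1\,,
\end{equation}
where $\langle\cdot\rangle_c$ is the average with density proportional to $e^{-V_c}$.
A log-concave function can be integrated and sampled with a number of evaluations that is
polynomial in the dimension, the inverse accuracy, and the logarithm of the ratio of the
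outer and inner radii of its bulk~\cite{LV}. These radii are controlled by
$\half|x|^2\le V_c\le V$. Since $0\le e^{V_c-V}\le1$, Chebyshev's inequality shows that
$O(e^{\delta_++\delta_-}/\tau^2)$ samples suffice for $Z/Z_c$.
\end{proof}

\subsubsection{Comparing with Gaussian likelihoods}

The accuracy of Theorem~\ref{thm:main} cannot be reached by a better choice of theory
covariance. Fix $\vec C$, and let $L_G$ be any likelihood whose logarithm is a polynomial
of degree at most two in $y$. This covers any mean, covariance, and normalization that
depend on $\vec C$ but not on the measured central values.

\begin{proposition}
Fix $B$ and $d$, and set $\lambda_0=\Sigma^{-1}d$ and $\theta_0=B^T\lambda_0$.
For at least one of the four data vectors $y=X(0)+t\,d$ with $t=\pm\half,\pm1$,
\begin{equation}\label{eq:nogo}
 |\log L-\log L_G|\ge\tfrac18\big|\theta_0^TQ(\lambda_0)\,\theta_0\big|-O(\epsilon^2)\,.
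\end{equation}
\end{proposition}

\begin{proof}
For small $\epsilon$, Proposition~\ref{prop:point} gives a bounded $\hat\lambda$, and
$\nabla D=0$ implies $\hat\lambda=t\lambda_0+O(\epsilon)$. Hence
\begin{equation}
 U(\hat\theta)=D(\hat\lambda)
 =\half t^2\chi^2-\half t^3\,\theta_0^TQ(\lambda_0)\,\theta_0+O(\epsilon^2)\,.
\end{equation}
Up to $O(\epsilon^2)$, the logarithm of the determinant in~\eqref{eq:Lhat} is affine in
$t$. By Theorem~\ref{thm:main}, $f(t)=\log L-\log L_G$ is then the sum of
$\half t^3\theta_0^TQ(\lambda_0)\theta_0$, a polynomial of degree at most two, and
$O(\epsilon^2)$. The polynomial drops out of
\begin{equation}
 f(1)-2f(\half)+2f(-\half)-f(-1)
 =\tfrac34\,\theta_0^TQ(\lambda_0)\,\theta_0+O(\epsilon^2)\,.
\end{equation}
The absolute values of the weights add up to six, which proves the claim.
\end{proof}

For a single rate with pull $\chi$, the leading term in~\eqref{eq:nogo} is
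$\frac18\epsilon\chi^3(B^2/\Sigma)^{3/2}$.

\subsubsection{Table for a single rate}\label{sec:table}

The SM and NP points have different pulls, so the cubic term need not cancel in
$\Delta\log L$. This can be seen in a model that is simple enough to be solved by hand.
Its inputs are taken from the entry for $B_s\to\phi\mu^+\mu^-$ in the bin
$[1,6]\,{\rm GeV}^2$ in the observable table of~\cite{smelli}.
In units of $10^{-8}\,{\rm GeV}^{-2}$, the measurement is $2.55\pm0.37$, the prediction at
the NP point is $4.04$, and the theory uncertainty is $0.64$. The two pulls listed there,
added in quadrature, correspond to a SM prediction of $5.39$.

I attribute the entire theory uncertainty to one normalization parameter,
$X=a(1+\epsilon\theta)^2$ with $\epsilon=0.06$. In units of the experimental uncertainty,
$y=6.85$. The expansion point solves the cubic equation
\begin{equation}
 q-1=2\epsilon^2a\,q\,(y-aq^2)\,,\qquad q=1+\epsilon\hat\theta\,,
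\end{equation}
and the bounds reduce to
\begin{equation}
 \delta_-=\frac{3M^2}{8K^2}\,,\qquad
 \delta_+=\frac{3M^2N}{2K^2}+\frac{15M^4N^3}{K^2}\,.
\end{equation}
This gives the following values.
\begin{center}
\begin{tabular}{lrrrrrrrr}
 &$a$&$\hat\theta$&$\hat\lambda$&$A$&$\hat B$&$\log\hat L$&$10^3\delta_-$&$10^3\delta_+$\\
\hline
SM&14.46&$-3.335$&$-2.402$&1.250&1.388&$-9.0240$&0.40&2.89\\
NP&10.85&$-1.909$&$-1.656$&1.129&1.153&$-3.6444$&0.38&1.90\\
\end{tabular}
\end{center}
The enclosure~\eqref{eq:enclosure} can now be compared with eq.~\eqref{eq:gauss}.
\begin{center}
\begin{tabular}{ll}
Treatment of the theory uncertainty&$\Delta\log L$\\
\hline
Gaussian, covariance fixed to its SM value&5.22\\
Gaussian, NP-dependent covariance, without $\log\det\Sigma$&4.25\\
Gaussian, NP-dependent covariance, with $\log\det\Sigma$&4.45\\
exact, by Theorem~\ref{thm:main}&between 5.376 and 5.383\\
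\end{tabular}
\end{center}
In this model, the NP-dependent covariance misses the exact value by more than $0.9$ from
a single bin. The fixed covariance comes closer because its two errors partly cancel.
The certified interval is narrower than $0.01$.

\section{Conclusions}
\begin{itemize}
 \item A Gaussian theory covariance leaves an error of first order in the hadronic
 uncertainties that grows with the cube of the pull. Making the covariance depend on the
 Wilson coefficients does not remove it.
 \item For observables quadratic in the hadronic parameters, one concave maximization and
 a few traces enclose the exactly marginalized SMEFT likelihood. The width is of second
 order, and the only hypothesis is the positivity of one matrix. Ratios with measured
 denominators are covered if a second matrix is positive.
 \item The result does not cover ratios with unmeasured denominators, non-Gaussian
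 measurements that share nuisance parameters, or parameters that enter the amplitudes
 non-linearly. In particular, CKM factors must be fixed or absorbed into the hadronic
 parameters. The bounds can become wide when the data are far more precise than the
 theory, and their size in a full global fit remains to be evaluated.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{smelli} P.~Stangl, \emph{smelli -- the SMEFT Likelihood}, PoS TOOLS2020 (2021)
035, arXiv:2012.12211.
\bibitem{Aebischer} J.~Aebischer, J.~Kumar, P.~Stangl and D.~M.~Straub, \emph{A Global
Likelihood for Precision Constraints and Flavour Anomalies}, Eur.\ Phys.\ J.\ C 79 (2019)
509, arXiv:1810.07698.
\bibitem{jelli} A.~Smolkovi\v{c} and P.~Stangl, \emph{Differentiable Multi-scale Effective
Field Theory Likelihoods for Beyond the Standard Model Phenomenology}, arXiv:2603.15801.
\bibitem{AS21} W.~Altmannshofer and P.~Stangl, \emph{New physics in rare B decays after
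Moriond 2021}, Eur.\ Phys.\ J.\ C 81 (2021) 952, arXiv:2103.13370.
\bibitem{BSZ} A.~Bharucha, D.~M.~Straub and R.~Zwicky, \emph{$B\to V\ell^+\ell^-$ in the
Standard Model from light-cone sum rules}, arXiv:1503.05534.
\bibitem{AS14} W.~Altmannshofer and D.~M.~Straub, \emph{New physics in $b\to s$
transitions after LHC run 1}, arXiv:1411.3161.
\bibitem{HyperIso} T.~Reymermier, N.~Fardeau and F.~Mahmoudi, \emph{HyperIso: A general
BSM calculator for flavour observables}, arXiv:2607.18222.
\bibitem{HEPfit} J.~de~Blas et al., \emph{HEPfit: a code for the combination of indirect
and direct constraints on high energy physics models}, arXiv:1910.14012.
\bibitem{EOS} D.~van~Dyk et al., \emph{EOS -- A Software for Flavor Physics
Phenomenology}, arXiv:2111.15428.
\bibitem{Fichet} S.~Fichet, \emph{Taming systematic uncertainties at the LHC with the
central limit theorem}, arXiv:1603.03061.
\bibitem{Buckley} A.~Buckley et al., \emph{The Simplified Likelihood Framework},
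arXiv:1809.05548.
\bibitem{TK} L.~Tierney and J.~B.~Kadane, \emph{Accurate approximations for posterior
moments and marginal densities}, J.\ Am.\ Stat.\ Assoc.\ 81 (1986) 82.
\bibitem{Taylor} A.~N.~Taylor and T.~D.~Kitching, \emph{Analytic Methods for Cosmological
Likelihoods}, arXiv:1003.1136.
\bibitem{Hadz} B.~Hadzhiyska et al., \emph{Cosmology with 6 parameters in the Stage-IV
era: efficient marginalisation over nuisance parameters}, arXiv:2301.11895.
\bibitem{BP} A.~Bhattacharya and D.~Pati, \emph{Nonasymptotic Laplace approximation under
model misspecification}, arXiv:2005.07844.
\bibitem{HK} T.~Helin and R.~Kretschmann, \emph{Non-asymptotic error estimates for the
Laplace approximation in Bayesian inverse problems}, arXiv:2012.06603.
\bibitem{Spokoiny} V.~Spokoiny, \emph{Dimension free non-asymptotic bounds on the accuracy
of high dimensional Laplace approximation}, arXiv:2204.11038.
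\bibitem{KGB} M.~J.~Kasprzak, R.~Giordano and T.~Broderick, \emph{How good is your Laplace
approximation of the Bayesian posterior?}, arXiv:2209.14992.
\bibitem{KS} A.~Katsevich and V.~Spokoiny, \emph{A unified theory of the high-dimensional
Laplace approximation with application to Bayesian inverse problems}, arXiv:2509.07952.
\bibitem{KK} A.~Katsevich and A.~Katsevich, \emph{High-dimensional Laplace asymptotics up
to the concentration threshold}, arXiv:2602.23151.
\bibitem{Shor} N.~Z.~Shor, \emph{Quadratic optimization problems}, Sov.\ J.\ Comput.\
Syst.\ Sci.\ 25 (1987) 1.
\bibitem{Polyak} B.~T.~Polyak, \emph{Convexity of nonlinear image of a small ball with
applications to optimization}, Set-Valued Anal.\ 9 (2001) 159.
\bibitem{Cifuentes} D.~Cifuentes, S.~Agarwal, P.~A.~Parrilo and R.~R.~Thomas, \emph{On the
local stability of semidefinite relaxations}, arXiv:1710.04287.
\bibitem{Talagrand} M.~Talagrand, \emph{Transportation cost for Gaussian and other product
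measures}, Geom.\ Funct.\ Anal.\ 6 (1996) 587.
\bibitem{BG} S.~G.~Bobkov and F.~G\"otze, \emph{Exponential integrability and
transportation cost related to logarithmic Sobolev inequalities}, J.\ Funct.\ Anal.\ 163
(1999) 1.
\bibitem{HJ} T.~Hazan and T.~Jaakkola, \emph{On the partition function and random maximum
a-posteriori perturbations}, arXiv:1206.6410.
\bibitem{LV} L.~Lov\'asz and S.~Vempala, \emph{Fast algorithms for logconcave functions:
sampling, rounding, integration and optimization}, Proc.\ 47th IEEE FOCS (2006) 57.
\end{thebibliography}

\end{document}
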